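\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\g}{\mathfrak{g}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Realizing $\SO^*(2d)$ as a monodromy group]{Realizing $\SO^*(2d)$ as a monodromy group of the Kontsevich--Zorich cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d \geq 5$, we glue eight rectangles into a square-tiled surface whose monodromy has a factor with Zariski-closure $\SO^*(2d)$ in its standard representation. Guti\'errez-Romo obtained such surfaces conjecturally for a set of values of $d$ of density $1/8$, and by a computer calculation for those values between $11$ and $299$. Our proof is elementary, is the same for all $d$, and can be checked by hand.
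\end{abstract}

\maketitle

\section{Introduction}

A non-zero Abelian differential on a compact Riemann surface defines a flat structure, called a \emph{translation surface}. The group $\SL(2,\RR)$ acts on such structures by deforming their charts linearly. Over an orbit closure of this action, the first homology groups of the surfaces form a flat vector bundle, the \emph{Hodge bundle}. Parallel transport along orbits is the \emph{Kontsevich--Zorich cocycle}, and parallel transport along loops gives its \emph{monodromy group}. The survey \cite{FM} covers this background.

Filip \cite{F} proved that few groups can occur as the Zariski-closure of the monodromy of a strongly irreducible piece of the cocycle. Ignoring compact factors, the candidate Lie algebra representations are:
\begin{enumerate}[label=(\roman*)]
\item the standard representation of $\mathfrak{sp}(2g,\RR)$;
\item the standard representation of $\su(p,q)$;
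\item the exterior powers of the standard representation of $\su(p,1)$;
\item the standard representation of $\so^*(2d)$; and
\item the spin representations of $\so(n,2)$.
\end{enumerate}

He also asked which candidates do occur. The first family is classical, and Avila--Matheus--Yoccoz \cite{AMY} obtained the second from cyclic covers. In the fourth family, Filip--Forni--Matheus \cite{FFM} realized $\SO^*(6)$ by a cover whose deck group is the quaternion group. Guti\'errez-Romo \cite{GR} extended their example to covers of staircases, and conjectured that these realize $\SO^*(2d)$ for all $d \equiv 3 \bmod 8$ outside a set of density zero. He confirmed this by computer for $11 \leq d \leq 299$ with $d \neq 35, 203$.

\smallbreak
We prove the following statement, which contains \cite[Theorem 1.1]{GR} and makes its conjectural part unconditional.

\begin{thm}\label{thm:main}
For every $d \geq 5$, there is a square-tiled surface with $8d$ squares whose Kontsevich--Zorich cocycle has a strongly irreducible piece on which, up to finite index, the Zariski-closure of the monodromy group is $\SO^*(2d)$ in its standard representation.
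\end{thm}
\smallbreak

Like \cite{FFM,GR}, we use quaternionic covers and Dehn multi twists. Our surfaces are not the staircase covers of \cite{GR}, and we make no claim about those. We choose the gluings so that, in each direction that we use, the relevant homology sees just one orbit of cylinders, and the core curves in that orbit have just two non-zero coordinates. A few Lie brackets then show that the twists generate $\so^*(2d)$. This replaces the computer calculation of \cite{GR}, as well as its use of Lyapunov exponents, of Filip's classification and of the dimension count responsible for the excluded values of $d$.

The algebraic tools have well-known precedents. Skew-Hermitian forms on the homology of covers, and their transvections, are used for mapping class groups in \cite{GLLM,L}. Our generation criterion is a quaternionic relative of the Kazhdan--Margulis argument for symplectic transvections \cite[\S 5]{D}, and the idea of first filling out the unipotent radical attached to an isotropic line appears, for example, in \cite{SV}. We prove what we need from scratch.

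Section~\ref{sec:preliminaries} recalls standard facts and fixes notation. Section~\ref{sec:construction} defines the surfaces and finds their intersection form, and Section~\ref{sec:computation} determines their monodromy groups.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Monodromy groups of square-tiled surfaces}

A translation surface $X$ is \emph{square-tiled} if it is obtained by gluing finitely many unit squares by translations. Let $\Aff(X)$ be its group of orientation-preserving affine homeomorphisms, and let $\Aut(X)$ be the finite normal subgroup of those with trivial linear part. The orbit $\SL(2,\RR)\cdot X$ is closed, and its monodromy is the action of $\Aff(X)$ on $H_1(X;\RR)$. The pieces of the cocycle correspond to the $\Aff(X)$-invariant subspaces. A piece is \emph{strongly irreducible} if every finite-index subgroup of $\Aff(X)$ acts irreducibly on it.

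We write $\langle\cdot,\cdot\rangle$ for the intersection form, with the sign for which a rightward segment meets an upward one positively. Every rational direction decomposes $X$ into cylinders and gives a \emph{Dehn multi twist} in $\Aff(X)$ \cite{V}. It acts on homology by
\begin{equation}\label{eq:twist}
v \mapsto v + \sum_\gamma n_\gamma \langle v,\gamma\rangle \gamma,
\end{equation}
where $\gamma$ runs over the core curves and the integer $n_\gamma \neq 0$ depends only on the modulus of the cylinder.

\subsection{Constraints from quaternionic symmetries}\label{sec:constraints}

The following is a special case of the constraints found in \cite{MYZ}. Suppose that $Q = \{\pm1,\pm i,\pm j,\pm k\} \subset \HH$ acts faithfully on $X$ by elements $\varphi_g \in \Aut(X)$. For a chain or a homology class $a$, put $\hat a = \frac12(a - \varphi_{-1}a)$. On homology, this is the symplectically orthogonal projection onto
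\[
V = \{v \in H_1(X;\RR) \mid \varphi_{-1}v = -v\}.
\]
Setting $gv = \varphi_g v$ makes $V$ a left vector space over $\HH$, say of dimension $d$. Define
\[
h(u,v) = \sum_{g\in Q} \langle u, gv\rangle\, g \in \HH \qquad (u,v \in V).
\]
Since $Q$ preserves the intersection form, for all $\lambda,\mu\in\HH$ we have
\[
h(\lambda u,\mu v) = \lambda\, h(u,v)\,\bar\mu \quad\text{and}\quad h(v,u) = -\overline{h(u,v)}.
\]
The real part of $h$ is $2\langle\cdot,\cdot\rangle$, so $h$ is non-degenerate. The group of $\HH$-linear isometries of such a form is $\SO^*(2d)$, and $V$ is its standard representation. This group is connected \cite[Chapter X, \S 2]{H}.

Let $\Aff_*(X)$ be the centralizer of $Q$ in $\Aff(X)$. It has finite index, because $\Aut(X)$ is finite and normal. Its elements act on $V$ as $\HH$-linear isometries of $h$, so they act through $\SO^*(2d)$.

\subsection{The Lie algebra $\so^*(2d)$}\label{sec:lie}

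This algebra consists of the $\HH$-linear maps $A \colon V \to V$ with $h(Au,v) + h(u,Av) = 0$. It contains the operators
\[
N_{u,v}(w) = h(w,u)v + h(w,v)u \quad\text{and}\quad N_u(w) = \tfrac12 N_{u,u}(w) = h(w,u)u .
\]
The expression $N_{u,v}$ is symmetric and $\RR$-bilinear. For $\lambda\in\HH$ and $A \in \so^*(2d)$, the definitions give
\begin{gather}
N_{\lambda u,v} = N_{u,\bar\lambda v}, \qquad N_{u,\lambda u} = (\lambda+\bar\lambda) N_u, \qquad N_{\lambda u} = |\lambda|^2 N_u, \label{eq:scalars}\\
[A,N_{u,v}] = N_{Au,v} + N_{u,Av}, \qquad [A,N_u] = N_{u,Au}. \label{eq:bracket}
\end{gather}
The $N_{u,v}$ span $\so^*(2d)$: if $(e_r)$ and $(f_r)$ are bases with $h(e_r,f_s) = \delta_{rs}$, then $A = \frac12\sum_r N_{f_r,Ae_r}$.

For $d \geq 3$, the standard representation is irreducible over $\RR$. Indeed, an invariant real subspace containing $v \neq 0$ contains $a = N_a v$ whenever $h(v,a) = 1$, so it contains the hyperplane $v^\perp$. Repeating this for some $w \in v^\perp \setminus \HH v$, it contains $v^\perp + w^\perp = V$.

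\section{Construction of the family of square-tiled surfaces}\label{sec:construction}

Fix $d \geq 5$ and put
\[
q_1 = k, \qquad q_2 = -j, \qquad q_3 = -k, \qquad q_4 = \dots = q_d = j.
\]
Each $q_r$ anticommutes with $i$ and satisfies $\bar q_r = q_r^{-1} = -q_r$.

For each $g \in Q$, take a copy $R_g$ of the rectangle $[0,d]\times[0,1]$. Divide its bottom into unit segments $\eta_g^1,\dots,\eta_g^d$, numbered from left to right and oriented rightwards. Call its left side $\zeta_g$ and orient it upwards. Now glue the right side of $R_g$ to $\zeta_{gi}$, and glue the $r$-th unit segment of its top, \emph{counted from the right}, to $\eta^r_{gq_r}$. See Figure~\ref{fig:rectangle}. The result is a square-tiled surface $X$ with $8d$ squares, which is connected because $i$ and $j$ generate $Q$. The translations $R_f \to R_{gf}$, for $f \in Q$, respect the gluings and define $\varphi_g \in \Aut(X)$. We can therefore use the notation of Section~\ref{sec:constraints}.

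\begin{figure}[ht]
\begin{tikzpicture}[scale=1.3]
\draw (0,0) rectangle (6,1);
\foreach \n in {1,...,5} \draw[dotted] (\n,0) -- (\n,1);
\foreach \n in {1,...,6} \node[below] at (\n-0.5,0) {$\eta_g^{\n}$};
\node[above] at (0.5,1) {$\eta^6_{gj}$};
\node[above] at (1.5,1) {$\eta^5_{gj}$};
\node[above] at (2.5,1) {$\eta^4_{gj}$};
\node[above] at (3.5,1) {$\eta^3_{-gk}$};
\node[above] at (4.5,1) {$\eta^2_{-gj}$};
\node[above] at (5.5,1) {$\eta^1_{gk}$};
\node[left] at (0,0.5) {$\zeta_g$};
\node[right] at (6,0.5) {$\zeta_{gi}$};
\end{tikzpicture}
\caption{The rectangle $R_g$ for $d = 6$.}
\label{fig:rectangle}
\end{figure}

\begin{lem}\label{lem:basis}
The involution $\varphi_{-1}$ fixes every vertex of the tiling. The space $V$ is $\Aff(X)$-invariant, and the classes $\hat\eta^r = \hat\eta_1^r$, for $1 \leq r \leq d$, form a basis of $V$ over $\HH$.
\end{lem}

\begin{proof}
Let $n = d+1$. Regard the rectangle as a polygon with $2n$ unit sides, numbered counterclockwise modulo $2n$, so that sides $t$ and $t+n$ are paired. Leaving $R_g$ through a side multiplies $g$ on the right by one of $\pm i, \pm q_r$, and paired sides give opposite signs.

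A path turning around a vertex leaves through the sides $t$, $t+(n+1)$, $t+2(n+1),\dots$, so it returns to the same corner of the polygon after $2n$ steps. The first $n$ steps use one side of each pair, so they multiply $g$ by an element $\theta = \pm i q_1\dotsm q_d = \pm i j^{d-2}$. The next $n$ steps repeat these sides if $n$ is odd, and use their partners if $n$ is even. In both cases they multiply by $\theta$ again. Since $\theta^2 = -1$, corresponding corners of $R_g$ and $R_{-g}$ are the same point of $X$. This proves the first claim, and shows that every vertex is a singularity.

The stabilizer of a singularity in $\Aut(X)$ is cyclic, so $\varphi_{-1}$ is the only involution in $\Aut(X)$ fixing all singularities. It is therefore central in $\Aff(X)$, and $V$ is invariant.

Finally, compute $V$ from the $(-1)$-eigenspace of $\varphi_{-1}$ on cellular chains. This eigenspace vanishes in degree $0$, has the $\HH$-basis $\hat\eta^1,\dots,\hat\eta^d,\hat\zeta_1$ in degree $1$, and is $\HH \hat R_1$ in degree $2$. The only relation, $\partial \hat R_1 = \sum_r(1-q_r)\hat\eta^r + (i-1)\hat\zeta_1$, eliminates $\hat\zeta_1$.
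\end{proof}

Let $e_1,\dots,e_d$ be the dual basis, defined by $h(\hat\eta^r,e_s) = \delta_{rs}$. If $\gamma$ is a closed curve avoiding the vertices, the coefficient of $e_r$ in $\hat\gamma$ is $-h(\hat\gamma,\hat\eta^r) = \sum_g \langle \eta^r_g,\gamma\rangle g$. Thus we can read off $\hat\gamma$ by the following rule:
\begin{equation}\label{eq:rule}
\text{each upward (downward) crossing of $\eta_g^r$ contributes $ge_r$ (respectively $-ge_r$).}
\end{equation}

\begin{lem}\label{lem:gram}
Let $\varepsilon_{rs} \in \{-1,0,1\}$ be the sign of $s-r$. Then
\[
h(e_r,e_s) = \tfrac12 (i+\varepsilon_{rs})(1-q_rq_s).
\]
\end{lem}

\begin{proof}
Consider the following closed curve $\gamma$. Start just above the midpoint of $\eta_1^r$, move a distance $2d$ to the right, cross $\eta_{-1}^r$ downwards, move a distance $2d$ to the left, and cross $\eta_1^r$ upwards. By \eqref{eq:rule}, $\hat\gamma = 2e_r$.

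Now push $\gamma$ onto the horizontal edges. Its rightward part runs along the bottoms of $R_1$, $R_i$ and $R_{-1}$, and contributes $\sum_s (i+\varepsilon_{rs})\hat\eta^s$ to $\hat\gamma$. The reverse of its leftward part runs along the tops of $R_{\bar q_r}$, $R_{\bar q_r i}$ and $R_{-\bar q_r}$. There the segments come in the opposite order, so this reversed path contributes $\sum_s \bar q_r(i-\varepsilon_{rs})q_s\hat\eta^s$. Since $\bar q_r(i-\varepsilon_{rs}) = (i+\varepsilon_{rs})q_r$, subtracting gives
\[
2e_r = \sum_s (i+\varepsilon_{rs})(1-q_rq_s)\hat\eta^s.
\]
Pairing with $e_s$ proves the formula.
\end{proof}

Explicitly,
\begin{equation}\label{eq:gram}
\bigl(h(e_r,e_s)\bigr)_{r,s} =
\begin{pmatrix}
i & 1 & 0 & i & i & \cdots\\
-1 & i & 1 & 0 & 0 & \cdots\\
0 & -1 & i & 1 & 1 & \cdots\\
i & 0 & -1 & i & i+1 & \cdots\\
i & 0 & -1 & i-1 & i & \cdots\\
\vdots & \vdots & \vdots & \vdots & \vdots & \ddots
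\end{pmatrix},
\end{equation}
where each of the first three rows is constant from the fourth column on.

\section{Computation of the monodromy groups}\label{sec:computation}

\subsection{A generation criterion}

This subsection uses only the linear algebra of Section~\ref{sec:lie}.

\begin{lem}\label{lem:criterion}
Let $\g \subseteq \so^*(2d)$ be a Lie subalgebra containing $N_b$ for every $b$ in a set $S \subseteq V$. Suppose that:
\begin{enumerate}
\item\label{cond1} the only $\HH$-subspaces invariant under all these $N_b$ are $0$ and $V$; and
\item\label{cond2} there are vectors $c \neq 0$ and $u$, with $h(c,c) = h(c,u) = 0$ and $h(u,u) \neq 0$, such that $\g$ contains $N_c$ and $N_{c,\lambda u}$ for all $\lambda\in\HH$.
\end{enumerate}
Then $\g = \so^*(2d)$.
\end{lem}

\begin{proof}
Consider the real subspace $W = \{v \mid N_{c,v} \in \g\}$ and the $\HH$-subspace $U = \{v \mid \HH v \subseteq W\}$. By \eqref{cond2} and \eqref{eq:scalars}, $U$ contains $c$ and $u$. We claim that $U$ is invariant under $N_b$ for each $b \in S$.

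If $h(c,b) = 0$, then $[N_b,N_{c,v}] = N_{c,N_bv}$. Hence $N_b$ preserves $W$ and, being $\HH$-linear, it preserves $U$.

If $h(c,b) \neq 0$, we show that $b \in U$, which is enough because $N_bV \subseteq \HH b$. Rescale $b$ so that $h(c,b) = 1$. Replacing $u$ with $u - h(u,b)c$, we may also assume that $h(u,b) = 0$. By \eqref{eq:bracket}, $\g$ contains
\[
[N_b,N_c] = N_{c,b}, \qquad [N_b,N_{c,u}] = N_{b,u}, \qquad [N_{b,u},N_{c,u}] = 2N_u + N_{c,\,h(u,u)b}.
\]
The first bracket shows that $b \in W$. In the last one, replace $u$ with $\lambda u$, where $|\lambda| = 1$. This does not change $N_u$, while $\lambda h(u,u)\bar\lambda$ ranges over a whole sphere of imaginary quaternions centred at $0$. Subtracting the elements given by two antipodal points $\pm\mu$ of this sphere, we get $\mu b \in W$. Hence $\HH b \subseteq W$, and the claim follows.

By \eqref{cond1}, $U = V$. In other words, $c$ belongs to
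\[
I = \{v \mid N_{v,w} \in \g \text{ for all } w \in V\}.
\]
This is an $\HH$-subspace by \eqref{eq:scalars}, and it is $\g$-invariant by \eqref{eq:bracket}. Using \eqref{cond1} again, $I = V$. So $\g$ contains all the $N_{v,w}$, and these span $\so^*(2d)$.
\end{proof}

\subsection{Dehn multi twists}

Call a pair of indices $\{r,s\}$ \emph{good} if $q_rq_s = 1$. The good pairs are $\{1,3\}$ and $\{2,s\}$ for $4 \leq s \leq d$. Let
\[
S = \bigl\{e_r + \lambda e_s \mid \{r,s\} \text{ is good},\ r<s,\ \lambda \in \{\pm j,\pm k\}\bigr\}.
\]
This set spans $V$. For $e_r+\lambda e_s \in S$ we have $h(e_r,e_s) = 0$ and $\lambda i\bar\lambda = -i$, so
\begin{equation}\label{eq:pair}
h(e_r+\lambda e_s,\ e_r+\lambda e_s) = 0 \quad\text{and}\quad h(e_r+\lambda e_s,\ e_r-\lambda e_s) = 2i.
\end{equation}
In the next subsection we will see that every $N_b$ with $b \in S$ comes from a Dehn multi twist. We first check that these operators suffice.

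\begin{prop}\label{prop:generation}
The Lie algebra $\g$ generated by the $N_b$, for $b \in S$, is $\so^*(2d)$.
\end{prop}

\begin{proof}
We verify the hypotheses of Lemma~\ref{lem:criterion}, reading all values of $h$ from \eqref{eq:gram}.

\smallbreak
\emph{Condition \eqref{cond1}.} A non-zero invariant $\HH$-subspace contains every $b \in S$ that is not orthogonal to it. As $S$ spans $V$, it contains some $e_r+\lambda e_s \in S$. By \eqref{eq:pair}, whenever it contains such a vector it also contains $e_r - \lambda e_s$, and hence $e_r$ and $e_s$. In particular, it contains $e_1$ or $e_2$. Since
\[
h(e_2,e_1+je_3) = -1-j \neq 0 \quad\text{and}\quad h(e_1,e_2+je_s) = 1-k \neq 0 \quad (s \geq 4),
\]
it contains all of $e_1,\dots,e_d$.

\smallbreak
\emph{Condition \eqref{cond2}.} Take $c = e_4-e_5$ and $u = e_1$. The vector $c$ is orthogonal to $e_1,e_2,e_3$, and $h(c,e_4) = h(c,e_5) = 1$. So $h(c,c) = h(c,u) = 0$, while $h(u,u) = i$.

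The vectors $a = e_2+je_4$ and $a' = e_2+je_5$ of $S$ satisfy $h(a,a') = i + j(i+1)\bar\jmath = 1$. Thus $[N_{a'},N_a] = N_{a,a'}$, and
\[
N_c = N_{jc} = N_{a-a'} = N_a + N_{a'} - N_{a,a'} \in \g.
\]

It remains to prove that $W = \{v \mid N_{c,v} \in \g\}$ contains $\HH e_1$. By \eqref{eq:bracket}, $W$ contains $Ac$ for every $A \in \g$. In particular, it contains $N_{e_2+\lambda e_4}c = \bar\lambda e_2 + e_4$ for $\lambda \in \{\pm j,\pm k\}$, and so it contains $je_2$, $ke_2$ and $e_4$.

The vectors $b = e_1+je_3$ and $b' = e_1-je_3$ of $S$ are orthogonal to $c$, so $N_b$ and $N_{b'}$ preserve $W$, again by \eqref{eq:bracket}. Therefore $W$ contains
\begin{align*}
N_b(je_2) &= (1-j)\,b, & N_b(e_4) &= (i+j)\,b,\\
N_b(ke_2) &= (i-k)\,b, & N_bN_{b'}(e_4) &= (i-j)\,2i\,b = 2(k-1)\,b.
\end{align*}
The quaternions $1-j$, $i+j$, $i-k$ and $k-1$ add up to $2i$, so their real span contains $i$, and then $j$, $k$ and $1$. Hence $W$ contains $\HH b$, and also $N_{b'}(\HH b) = \HH b'$. As $b+b' = 2e_1$, it contains $\HH e_1$.
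\end{proof}

\subsection{Suitable rational directions}

The sums $r+s$ of the good pairs are $4$ and $6,7,\dots,d+2$. They are distinct modulo $d$, and this lets us twist along one good pair at a time.

\begin{lem}\label{lem:directions}
For every $b \in S$, some element of $\Aff_*(X)$ acts on $V$ as $\Id + tN_b$ with $t \neq 0$.
\end{lem}

\begin{proof}
Fix $\ell \in \ZZ$ and flow in the direction $(\ell,1)$. Given $r$, define $s \in \{1,\dots,d\}$ and $m \in \ZZ$ by
\begin{equation}\label{eq:direction}
r+s+\ell = (m+1)d+1.
\end{equation}
Moving by the vector $(\ell,1)$ carries $\eta_g^r$ onto the $s$-th top segment of $R_{gi^m}$. Equation \eqref{eq:direction} is symmetric in $r$ and $s$, and $i^mq_si^m = q_s$. So two steps of the flow give
\[
\eta_g^r \longmapsto \eta^s_{gi^mq_s} \longmapsto \eta^r_{gq_sq_r}.
\]
Each cylinder in this direction thus belongs to a pair $\{r,s\}$, possibly with $r = s$, such that $r+s \equiv 1-\ell \bmod d$. There are two cases.

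If the pair is not good, some power of $q_sq_r$ equals $-1$. The oriented core curve then passes through the midpoints of both $\eta^r_g$ and $\eta^r_{-g}$, so it is invariant under $\varphi_{-1}$. It is therefore orthogonal to $V$, and does not contribute to the action \eqref{eq:twist} on $V$.

If the pair is good, the core curves close up after two steps. The pair then has eight cylinders, all with the same modulus. Their core curves are $\varphi_g\gamma$, for $g \in Q$, where $\gamma$ is the one crossing $\eta_1^r$. By \eqref{eq:rule}, $\hat\gamma = e_r + i^mq_se_s$.

Now let $b = e_r+\lambda e_s \in S$. Choose $m$ with $i^mq_s = \lambda$, and define $\ell$ by \eqref{eq:direction}. Then $\{r,s\}$ is the only good pair in the direction $(\ell,1)$, and $\hat\gamma = b$. Let $T$ be a power of the multi twist in this direction that lies in $\Aff_*(X)$. For $v \in V$, projecting \eqref{eq:twist} to $V$ gives
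\[
Tv = v + t\sum_{g\in Q}\langle v,gb\rangle\, gb = v + t\,h(v,b)\,b
\]
with $t \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basis}, $V$ defines a piece of the cocycle and has dimension $d$ over $\HH$. Let $\Gamma$ be any finite-index subgroup of $\Aff_*(X)$, and let $G \subseteq \SO^*(2d)$ be the Zariski-closure of its action on $V$.

For $b \in S$ we have $N_b^2 = 0$ by \eqref{eq:pair}. Taking powers in Lemma~\ref{lem:directions}, we see that $G$ contains infinitely many points of the line $\Id + \RR N_b$, and hence the whole line. So the Lie algebra of $G$ contains $N_b$ for every $b \in S$, and by Proposition~\ref{prop:generation} it equals $\so^*(2d)$. Since $\SO^*(2d)$ is connected, $G = \SO^*(2d)$. This group acts irreducibly on $V$ and $\Gamma$ was arbitrary, so $V$ is strongly irreducible.
\end{proof}

\end{document}
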